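\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{examples}[subsection]{Examples}
\newtheorem{problem}[subsection]{Open problem}

\numberwithin{equation}{section}

\newenvironment{tfae}
{\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\begin{enumerate}}
{\end{enumerate}}

\newcommand{\defn}{\textbf}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
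\newcommand{\V}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Algebraic logoi and complete regularity]{Algebraic logoi, and a topological loop\\ which is not completely regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We construct a Hausdorff topological loop which is not completely regular. It is a Steiner loop, and two of its points cannot be separated by a continuous real function. This solves a long-standing problem on topological loops, together with its versions for rectifiable spaces and for topological semi-abelian algebras. We show that algebraic coherence rules out such examples: a semi-abelian variety is an \emph{algebraic logos} if and only if certain canonical filters on its topological algebras are uniformities, and these algebras are then completely regular. Finally, we answer a question of Bourn, Cigoli, Gray and Van der Linden by proving that topological groups do not themselves form an algebraic logos.
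\end{abstract}

\maketitle

\section{Introduction}
Every topological group is completely regular. This article asks which categorical property of groups is responsible for that. Borceux and Clementino~\cite{BC} extended much of the elementary theory of topological groups to topological algebras over an arbitrary semi-abelian variety. They proved in particular that such algebras are \emph{regular}, but the question of \emph{complete} regularity has remained open, even for loops.

We show that the semi-abelian axioms do not suffice. Our main result, Theorem~\ref{Main theorem}, provides a Hausdorff topological loop with two points at which every continuous real function takes the same value. On the other hand, it does suffice that the variety is an \emph{algebraic logos} in the sense of Bourn, Cigoli, Gray and Van der Linden~\cite{logoi}, which for varieties is the same as being \emph{algebraically coherent}~\cite{acc}. In fact, the uniformities that we use characterise algebraic logoi amongst semi-abelian varieties (Theorem~\ref{Theorem Uniformity}).

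The logos condition does not pass from a variety to its topological algebras. Theorem~\ref{Theorem Top Groups} says that the category of topological groups is not even algebraically coherent, which settles Open problem~8.4 of~\cite{logoi}.

\subsection{The problem of complete regularity.}
A \defn{loop} is a set with a unital multiplication whose left and right translations are bijective. In a \defn{topological loop}, the multiplication and both divisions are jointly continuous. Whether a Hausdorff topological loop must be completely regular is an old question, for which we refer to the survey of Hofmann and Strambach~\cite{HS}. Arhangel'skii~\cite{Arh} asked the same of regular \defn{rectifiable} spaces: those spaces $X$ for which some homeomorphism of $X\times X$ preserves the first coordinate and maps the diagonal onto a set $X\times\{e\}$. Zangurashvili~\cite{Zang} considered the question for protomodular algebras, and gave a positive answer under a condition which, imposed on an entire variety, amounts to the presence of a group operation.

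Closely related questions have positive answers. First countable rectifiable $T_0$-spaces are metrisable by a theorem of Gul'ko~\cite{Gulko}, and regular paratopological groups are completely regular by a theorem of Banakh and Ravsky~\cite{BR}. We know of no earlier counterexample to any of the three questions above. Ours answers them all. It is a \defn{Steiner loop}, which means that it satisfies
\[
	xe=x,\qquad xy=yx,\qquad x(xy)=y.
\]
Both divisions then coincide with the multiplication, and any two elements generate a group of order at most four.

\subsection{Coherence as a triangle inequality.}
The left uniformity of a topological group comes from the identity $x^{-1}z=(x^{-1}y)(y^{-1}z)$. Let us regard every term $t(x,y)$ which vanishes on the diagonal as a kind of distance between $x$ and $y$. It turns out that algebraic coherence says precisely that each distance between $x$ and~$z$ is a function of distances between $x$ and $y$ and distances between $y$ and $z$.

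\subsection{The counterexample.}
In a topological group, if $VV\subseteq U$ for a neighbourhood $V$ of the unit, then a continuous real function separates $V$ from the complement of $U$. We first build a loop in which no fixed number of multiplications has this effect, and then take a suitably topologised restricted power of it.

Several ingredients are classical. We start from a variant of Heath's V-space~\cite{Heath}, arranged in a chain as in the constructions of regular spaces by Jones~\cite{Jones} and Mysior~\cite{Mysior}. We make it a retract of a topological group by the method of Gartside, Reznichenko and Sipacheva~\cite{GRS}. Then we discard those sums in the group which move too far along the chain, and fill in the missing products step by step. For discrete loops, such completions are familiar from the work of Evans~\cite{Evans}. The new point is that this can be done continuously, without creating short cuts along the chain.

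\subsection{Structure of the text.}
Section~\ref{Section Uniformities} treats topological algebras over an algebraic logos. The next three sections, which do not depend on it, contain the counterexample: the space and the group in Section~\ref{Section Retract}, the completion procedure in Section~\ref{Section Steiner}, and the restricted power in Section~\ref{Section Main}. Section~\ref{Section Groups} concerns the category of topological groups.

\section{Uniformities and algebraic logoi}\label{Section Uniformities}
Let $\V$ be a semi-abelian variety of (finitary) algebras. By~\cite{BJ}, its theory has a unique constant $0$, and there are terms $\alpha_1$, \dots, $\alpha_k$, $\theta$ such that
\begin{equation}\label{Eq Protomodular}
	\alpha_i(x,x)=0\qquad\text{and}\qquad\theta(\alpha_1(x,y),\dots,\alpha_k(x,y),y)=x.
\end{equation}
In particular $\theta(0,\dots,0,y)=y$. For Steiner loops we may take $k=1$ and let both $\alpha_1$ and $\theta$ be the multiplication.

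We use the following description of algebraic logoi~\cite[Theorems~3.2 and~3.15]{logoi}. The variety $\V$ is an algebraic logos if and only if, for each homomorphism $p\colon X\to B$ which retracts an algebra $X$ onto a subalgebra $B$, the kernel $K$ of $p$ satisfies
\begin{equation}\label{Eq Coherence}
	K\meet(U\join U')=(K\meet U)\join(K\meet U')\qquad\text{for all subalgebras $U$, $U'\geq B$.}
\end{equation}
We write $\Fr(x,y,\dots)$ for the free algebra on the listed (tuples of) variables.

\begin{definition}
	Let $x$ and $y$ be $n$-tuples of variables. A term $t(x,y)$ is a \defn{distance term} when $t(x,x)=0$ holds in $\V$; these terms form a set $\Delta_n$. For a topological $\V$-algebra $A$, we let $\UU_n(A)$ be the filter on $A^n\times A^n$ generated by the sets $t^{-1}(O)$, where $t\in\Delta_n$ and $O$ is an open neighbourhood of $0$.
\end{definition}

The sets $t^{-1}(O)$ are open and contain the diagonal, and the filter $\UU_n(A)$ is symmetric. For $b\in A^n$, the sets $\{a\mid (a,b)\in E\}$ with $E\in\UU_n(A)$ are exactly the neighbourhoods of $b$. Indeed, given a neighbourhood $W$ of a coordinate $b_j$, choose~$O$ such that $\theta(O,\dots,O,b_j)\subseteq W$; then $a_j\in W$ as soon as all $\alpha_i(a_j,b_j)$ lie in~$O$. So $\UU_n(A)$ is a uniformity inducing the topology of $A^n$, provided that each of its members contains a composite $E\circ E$ with $E\in\UU_n(A)$.

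\begin{theorem}\label{Theorem Uniformity}
	For a semi-abelian variety $\V$, the following are equivalent:
	\begin{tfae}
		\item $\V$ is an algebraic logos;
		\item for all $n$ and $t\in\Delta_n$, there are $t_1$, \dots, $t_r\in\Delta_n$ and a term $s$ such that
		\[
			t(x,z)=s\bigl(t_1(x,y),\dots,t_r(x,y),t_1(y,z),\dots,t_r(y,z)\bigr)
		\]
		holds in $\V$;
		\item $\UU_n(A)$ is a uniformity for all $n$ and all topological $\V$-algebras $A$.
	\end{tfae}
\end{theorem}
\begin{proof}
	Assume (i), and consider the retraction $\Fr(x,y,z)\to\Fr(y)$ which sends both $x$ and $z$ to $y$. Its kernel contains $t(x,z)$, and meets the subalgebras $\Fr(x,y)$ and $\Fr(y,z)$ in their sets of distance terms. So (ii) follows from~\eqref{Eq Coherence}.

	Assume (ii), and take $p$, $K$, $U$, $U'$ as in~\eqref{Eq Coherence}. An element $c$ of $K\meet(U\join U')$ has the form $w(u,u')$, where $w$ is a term, $u$ and $u'$ are tuples in $U$ and $U'$, and $w(pu,pu')=0$. Split tuples of variables accordingly, as $x=(x',x'')$ and $z=(z',z'')$, and put
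	\[
		d_i(x,z)=\alpha_i\bigl(w(x',z''),w(z',x'')\bigr),\qquad t=\theta(d_1,\dots,d_k,0).
	\]
	Then $t$ is a distance term. Evaluate the identity in (ii) at
	\[
		x=(u,pu'),\qquad y=(pu,pu'),\qquad z=(pu,u').
	\]
	Its left hand side becomes $c$, by~\eqref{Eq Protomodular}. Since $p$ sends all three tuples to $y$, we have $t_j(x,y)\in K\meet U$ and $t_j(y,z)\in K\meet U'$. This proves (i).

	Condition (ii) also implies (iii). Given $O$, choose an open neighbourhood $O'$ of~$0$ with $s(O',\dots,O')\subseteq O$. Then $E=\bigcap_jt_j^{-1}(O')$ satisfies $E\circ E\subseteq t^{-1}(O)$.

	Finally, assume (iii). Let $S$ be the subalgebra of $D=\Fr(x,y,z)$ generated by all $t'(x,y)$ and $t'(y,z)$ with $t'\in\Delta_n$. Let $A$ be the algebra of finitely supported sequences in $D$. The sets
	\[
		\{a\in A\mid \text{$a_m=d_m$ for $m<N$, and $a_m\in S$ for $m\geq N$}\},
	\]
	where $N\in\N$ and $d_m\in D$, form the base of a topology. The operations are continuous, because $S$ is a subalgebra. Write $x^{(m)}$, $y^{(m)}$, $z^{(m)}\in A^n$ for the tuples $x$, $y$, $z$ placed in coordinate $m$. Each member of $\UU_n(A)$ contains $(x^{(m)},y^{(m)})$ and $(y^{(m)},z^{(m)})$ for all large $m$. By (iii), the same is true of $(x^{(m)},z^{(m)})$. Hence for $t\in\Delta_n$ the sequence $t(x^{(m)},z^{(m)})$ converges to $0$, which forces $t(x,z)\in S$. This is~(ii).
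\end{proof}

\begin{corollary}\label{Corollary CR}
	If a semi-abelian variety $\V$ is an algebraic logos, then every topological $\V$-algebra is completely regular. It is metrisable as soon as it is Hausdorff and $0$ has a countable base of neighbourhoods.
\end{corollary}
\begin{proof}
	Uniform spaces are completely regular. For the second claim, choose a countable subset of $\Delta_1$ which contains the $\alpha_i$, is closed under exchange of the variables, and contains with each $t$ some terms $t_j$ as in (ii). Using only these terms, we find a uniformity with a countable base which induces the given topology.
\end{proof}

\begin{examples}
	On a topological group, $\UU_1$ refines both the left and the right uniformity. Corollary~\ref{Corollary CR} also covers varieties without a group operation, such as the equationally linear Heyting semilattices, which are algebraically coherent by~\cite{ELH}.
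\end{examples}

Ra\u{\i}kov's completion of a topological group~\cite{Raikov} generalises as well. We say that $\V$ satisfies \defn{normality of unions} when a subalgebra which is normal in two subalgebras $P$ and $Q$ of an algebra is always normal in $P\join Q$. This holds whenever normalisers exist.

\begin{proposition}
	Let $\V$ be a semi-abelian variety which is an algebraic logos and satisfies normality of unions. If $A$ is a Hausdorff topological $\V$-algebra, then its completion with respect to $\UU_1(A)$ is a topological $\V$-algebra, containing $A$ as a dense subalgebra.
\end{proposition}
\begin{proof}
	It suffices to show that each operation $\omega$ sends Cauchy nets $a^1$, \dots, $a^n$ on a directed set $I$ to a Cauchy net. Then $\omega$ extends continuously~\cite[I.8.5]{Bourbaki}, and the identities of $\V$ persist by density.

	Let $N\leq A^{I\times I}$ be the subalgebra of nets which converge to $0$. A net $a$ on $I$ gives elements $a'\colon(i,j)\mapsto a_i$ and $a''\colon(i,j)\mapsto a_j$ of $A^{I\times I}$. It is Cauchy if and only if $t(a',a'')\in N$ for all $t\in\Delta_1$. We claim that $N$ is then normal in $N\join\langle a'\rangle$. The normal closure of $N$ there consists of the elements $u(a',z)$, where $z$ is a tuple in $N$ and $u(x,y)$ is a term with $u(x,0)=0$. Apply~\eqref{Eq Coherence} to the retraction $\Fr(x_0,x,y)\to\Fr(x_0)$ given by $x\mapsto x_0$ and $y\mapsto0$. It yields an identity
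	\[
		u(x,y)=s\bigl(t_1(x,x_0),\dots,t_r(x,x_0),v_1(x_0,y),\dots,v_r(x_0,y)\bigr)
	\]
	with $t_l\in\Delta_1$ and $v_l(x_0,0)=0$. Given a neighbourhood $O$ of $0$, choose a neighbourhood $O'$ with $s(O',\dots,O')\subseteq O$, and then $i_0$ such that $t_l(a_i,a_{i_0})\in O'$ for all $l$ and all $i\geq i_0$. The nets $v_l(a_{i_0},z)$ converge to $0$, so $u(a',z)$ is eventually in $O$. This proves the claim, and the same argument applies to $a''$.

	By normality of unions, $N$ is normal in the subalgebra generated by $N$ and all $(a^m)'$ and $(a^m)''$. By~\eqref{Eq Protomodular}, the elements $(a^m)'$ and $(a^m)''$ agree modulo $N$. Hence so do $b'$ and $b''$, where $b=\omega(a^1,\dots,a^n)$. Thus $t(b',b'')\in N$ for all $t\in\Delta_1$.
\end{proof}

\section{A retract of a topological group}\label{Section Retract}
Let $\Omega$ be the Cantor space, with a compatible metric. Partition it into sets $\Omega_0$, $\Omega_1$, \dots, each of which meets every uncountable closed subset of $\Omega$. This is Bernstein's construction: list the uncountable closed sets in order type $2^{\aleph_0}$, select from each in turn one unused point for every $\Omega_i$, and add any remaining points to~$\Omega_0$. A non-empty open set from which a meagre set is removed still contains an uncountable closed set. So \emph{each $\Omega_i$ is non-meagre in every non-empty open subset of $\Omega$}.

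\begin{definition}
	The space $C$ consists of the \defn{vertices} $\{a\}$ with $a\in\Omega$ and the \defn{edges} $\{a,b\}$ with $a\in\Omega_i$ and $b\in\Omega_{i+1}$ for some $i$. Its \defn{basic} open sets are the sets consisting of a single edge and the sets
	\[
		N(a,\delta)=\{p\in C\mid \text{$a\in p$ and $\diam p\leq\delta$}\}\qquad(a\in\Omega,\ \delta>0).
	\]
	The \defn{level} $\ell(p)$ of $p\in C$ is the least $i$ such that $p$ meets $\Omega_i$. We call $p$, $q\in C$ \defn{adjacent} when $p\cap q\neq\emptyset$.
\end{definition}

Adjacency is reflexive and symmetric, and the levels of adjacent points differ by at most $1$. The next two lemmas show that a continuous function of two variables can tell distant levels apart, while a continuous function of one variable cannot.

\begin{lemma}\label{Lemma Adjacent}
	The adjacent pairs form a clopen subset of $C\times C$.
\end{lemma}
\begin{proof}
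	Given $p\in C$ and $\delta>0$, every $p'$ close enough to $p$ contains $p$ and lies within distance $\delta$ of it in $\Omega$. If $p$ meets $q$, then all such $p'$ and $q'$ meet. If not, then they are disjoint once $2\delta$ is less than the distance between the sets $p$ and $q$.
\end{proof}

\begin{lemma}\label{Lemma Ladder}
	Let $f\colon C\to\R$ be continuous, with $f\leq c$ on all vertices of level $0$. Then each level contains a vertex at which $f\leq c$.
\end{lemma}
\begin{proof}
	We show by induction that $\{a\in\Omega_i\mid f(\{a\})>c\}$ is meagre in $\Omega$. For $i=0$ it is empty. Assume the claim for $i$, fix $\eps>0$, and put
	\[
		S_m=\{a\in\Omega_i\mid\text{$f\leq c+\eps$ on $N(a,1/m)$}\}\qquad(m\geq1).
	\]
	These sets cover all but a meagre part of $\Omega_i$. Their union is therefore non-meagre in every non-empty open set, so that the interiors of their closures $\overline{S_m}$ in $\Omega$ have a dense union. Suppose that $b\in\Omega_{i+1}\cap\overline{S_m}$, and choose $a_j\in S_m$ converging to $b$. The edges $\{a_j,b\}$ converge to $\{b\}$ in $C$, and $\{a_j,b\}\in N(a_j,1/m)$ for all large $j$. Hence $f(\{b\})\leq c+\eps$. It follows that $\{b\in\Omega_{i+1}\mid f(\{b\})>c+\eps\}$ is nowhere dense. Letting $\eps$ run through a sequence which tends to $0$ completes the induction.
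\end{proof}

\subsection{Cells.}
Enumerate the clopen subsets of $\Omega$ as $Q_1$, $Q_2$, \dots. A \defn{cell of depth~$m$} is a subset of $C$, possibly empty, obtained by prescribing which of $Q_1$, \dots, $Q_m$ its elements meet. Cells are clopen, and they separate the points of $C$. The cell of depth $0$ is $C$, and each cell is the disjoint union of two cells of the next depth.

\begin{lemma}\label{Lemma Cells}
	If $N$ is a basic open set and $q\notin N$, then some cell contains $q$ and is disjoint from $N$.
\end{lemma}
\begin{proof}
	This is clear when $N$ has a single element, so let $N=N(a,\delta)$. If $a\notin q$, take a clopen subset of $\Omega$ which contains $a$ and misses $q$; every element of $N$ meets it. Otherwise $\diam q>\delta$, and $q$ meets two clopen sets whose distance exceeds $\delta$; no element of $N$ meets both. In either case, any sufficiently deep cell around $q$ will do.
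\end{proof}

\subsection{The group $G$.}
Let $G$ be the set of finite subsets of $C$, made into an abelian group of exponent $2$ by symmetric difference. For a partition $\PP$ of $C$ into open sets, let $G_\PP$ be the subgroup of those $g\in G$ which have an even number of points in each block of $\PP$. We take these subgroups as basic neighbourhoods of $0$. When $\PP$ consists of the cells of depth $m$, we write $G_m$ for $G_\PP$. The subgroups $G_0\geq G_1\geq\cdots$ are open, have finite index and intersect in $0$. In particular, $G$ is Hausdorff. We call the elements of $G_0$ \defn{even}, and the others \defn{odd}. The map $C\to G\colon p\mapsto\{p\}$ is continuous.

If a cell contains an odd number of points of $g$, then so does exactly one of its two halves. An odd $g$ therefore determines a descending sequence of cells, one of each depth, all of which contain an odd number of its points. As $g$ is finite, exactly one point of $g$ lies in all these cells. We denote it by $r(g)$. Clearly $r(\{p\})=p$. The next lemma is an instance of the method of~\cite{GRS}.

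\begin{lemma}\label{Lemma Retraction}
	The map $r\colon G\setminus G_0\to C$ is continuous.
\end{lemma}
\begin{proof}
	Let $N$ be a basic neighbourhood of $p=r(g)$. Choose $m$ so that the cell $Z$ of depth $m$ around $p$ contains no other point of $g$. For each $q\in Z\setminus N$, Lemma~\ref{Lemma Cells} provides a cell of least depth $\geq m$ which contains $q$ and misses $N$. These cells partition $Z\setminus N$. Together with $Z\cap N$ and the other cells of depth $m$, they form an open partition $\PP$ of $C$.

	Let $h\in g+G_\PP$. Each cell of depth at most $m$ is a union of blocks, so $g$ and $h$ have the same parity on it. Hence $r(h)\in Z$. A block inside $Z\setminus N$ is a cell which misses $g$, so it contains an even number of points of $h$, and cannot contain $r(h)$. Thus $r(h)\in N$.
\end{proof}

\section{Completing a partial Steiner loop}\label{Section Steiner}
For $g$, $h\in G$, either none or exactly two of the entries of $(g,h,g+h)$ are odd. We call $(g,h)$ \defn{tame} when no entry is odd, or when the two odd entries have adjacent images under $r$. This condition is symmetric in the three entries, and all pairs $(g,0)$ satisfy it. By Lemmas~\ref{Lemma Adjacent} and~\ref{Lemma Retraction}, the tame pairs form a clopen subset of $G\times G$.

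We want a loop which only ever forms tame sums. For this we need some room to move elements out of each other's way.

\subsection{The group $\Gamma$.}
Let $\Gamma=G^{(\Z)}$ be the group of finitely supported families $(x_k)_{k\in\Z}$ in $G$. Its basic neighbourhoods of $0$ are the subgroups $H^{(\Z)}$, where $H$ is an open subgroup of $G$. The shift $\sigma$ of the coordinates is an automorphism of this topological group. The open subgroups $\Gamma_m=G_m^{(\Z)}$ decrease, have countable index and intersect in $0$. We say that $(x,y)\in\Gamma\times\Gamma$ is \defn{tame} when every $(x_k,y_k)$ is.

\begin{lemma}\label{Lemma Tame}
	The tame pairs form a clopen subset of $\Gamma\times\Gamma$. For any $x$, $y\in\Gamma$, there is an integer $n$ such that $(x,\sigma^ny)$ is tame.
\end{lemma}
\begin{proof}
	Given $x$ and $y$, only finitely many different pairs $(x_k,y_k)$ occur. So there is a single open subgroup $H$ of $G$ such that, for every $k$, tameness is constant on $(x_k+H)\times(y_k+H)$. This proves the first claim. For the second, choose $n$ so that $x$ and $\sigma^ny$ have disjoint supports.
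\end{proof}

Let $F=\Gamma\times\N$, where $\N=\{0,1,\dots\}$ is discrete, and put $e=(0,0)$. We refer to $\Gamma\times\{i\}$ as the \defn{sheet} with number $i$. A triple $((x,i),(y,j),(z,l))$ in $F$ is \defn{admissible} when there are integers $a$, $b$, $c$ such that
\[
	(\sigma^ax,\sigma^by)\ \text{is tame}\qquad\text{and}\qquad\sigma^ax+\sigma^by+\sigma^cz=0.
\]
Any permutation of an admissible triple is admissible.

\begin{proposition}\label{Proposition Steiner}
	The Hausdorff space $F$ carries the structure of a topological Steiner loop with unit $e$ in which every triple $(\xi,\eta,\xi\eta)$ is admissible.
\end{proposition}
\begin{proof}
	By a \emph{table} we mean a set $S\subseteq F^3$ of admissible triples which is closed under permutations and is the graph of a continuous map $D(S)\to F$, defined on a clopen subset $D(S)$ of $F\times F$. Given tables $S$ and $R$, put
	\[
		S\ast R=S\cup\bigl\{(\xi,\eta,\zeta)\in R\bigm|(\xi,\eta),\ (\xi,\zeta),\ (\eta,\zeta)\notin D(S)\bigr\}.
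	\]
	This is again a table. Indeed, it is closed under permutations because $D(S)$ is symmetric. Furthermore, as $\zeta$ depends continuously on $(\xi,\eta)\in D(R)$, the pairs added to the domain form a clopen set, disjoint from $D(S)$.

	\emph{The first table.} Let $S_0$ consist of all permutations of the triples
	\[
		\bigl((x,l),(x+u,l),(u,0)\bigr)\qquad\text{with $l\in\N$, $u\in\Gamma_l$ and $(x,u)$ tame.}
	\]
	Explicitly, for a tame pair $(x,y)$ and $l\geq1$, it prescribes the products
	\begin{align*}
		(x,0)(y,0)            & =(x+y,0) &  & \text{if one of $x$, $y$, $x+y$ lies in $\Gamma_0$,} \\
		(x,l)(y,l)            & =(x+y,0) &  & \text{if $x+y\in\Gamma_l$,}                          \\
		(x,l)(y,0)=(y,0)(x,l) & =(x+y,l) &  & \text{if $y\in\Gamma_l$,}
	\end{align*}
	and no others. By Lemma~\ref{Lemma Tame} it is a table. It contains $(\xi,\xi,e)$ for each $\xi\in F$.

	\emph{Further tables.} A \emph{box} is a set of the form $(x+\Gamma_m)\times\{i\}$. There are countably many boxes, and two distinct points of $F$ always lie in disjoint ones. Let $(O_k,O_k',n_k)_{k\geq1}$ be a sequence in which each triple consisting of two disjoint boxes and an integer occurs infinitely often. Choose $l_1<l_2<\cdots$ such that $l_k$ exceeds the sheet numbers of $O_1$, $O_1'$, \dots, $O_k$, $O_k'$. Let $R_k$ consist of all permutations of the triples
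	\[
		\bigl((x,i),(y,j),(x+\sigma^{n_k}y,l_k)\bigr)
	\]
	with $(x,i)\in O_k$, $(y,j)\in O_k'$ and $(x,\sigma^{n_k}y)$ tame. The three entries lie in pairwise disjoint clopen sets, and any two of them determine the third by a continuous formula. Since tameness is a clopen condition, $R_k$ is a table.

	Put $S_k=S_{k-1}\ast R_k$ for $k\geq 1$. The union $S$ of this increasing sequence is the graph of a continuous map on the open set $\bigcup_kD(S_k)$.

	\emph{All products are defined.} Take $\xi=(x,i)$ and $\eta=(y,j)$. If they are equal, or if one of them is $e$, then $(\xi,\eta)\in D(S_0)$. Otherwise, choose disjoint boxes $O\ni\xi$ and $O'\ni\eta$, and an integer $n$ such that $(x,\sigma^ny)$ is tame. Since the $\Gamma_l$ intersect in~$0$, there is a $k$ such that $(O_k,O_k',n_k)=(O,O',n)$ while neither $\xi$ nor $\eta$ lies in $\Gamma_{l_k}\times\{0\}$. Put $\zeta=(x+\sigma^ny,l_k)$, so that $(\xi,\eta,\zeta)\in R_k$.

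	The sheet $l_k$ does not occur in $R_1$, \dots, $R_{k-1}$. In $S_0$, the point $\zeta$ is only multiplied with points of $\Gamma\times\{l_k\}$ and of $\Gamma_{l_k}\times\{0\}$. So neither $(\xi,\zeta)$ nor $(\eta,\zeta)$ belongs to $D(S_{k-1})$. Thus either $(\xi,\eta)\in D(S_{k-1})$ already, or $(\xi,\eta,\zeta)$ is added at step $k$.

	We have found a continuous multiplication on $F$. Its graph $S$ is closed under permutations and contains all $(\xi,\xi,e)$. This gives $\xi\eta=\eta\xi$, $\xi(\xi\eta)=\eta$ and $\xi e=\xi$.
\end{proof}

From now on, $F$ denotes this topological loop, and $V$ denotes the open neighbourhood $\Gamma_0\times\{0\}$ of $e$. Since translations are homeomorphisms, $\xi V$ is an open neighbourhood of $\xi$. The next result collects what we need to know about $F$.

\begin{proposition}\label{Proposition Gauges}
	For each $n\geq1$ there are functions $\lambda_n\colon F\to\N$ and $\varphi_n\colon F\to\Z_2$, not required to be continuous, such that:
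	\begin{enumerate}
		\item $\lambda_n$ and $\varphi_n$ vanish on $V$;
		\item $\lambda_n(\xi\eta)\leq\max\{\lambda_n(\xi),\lambda_n(\eta)\}+1$;
		\item $\varphi_n(\xi\eta)=\varphi_n(\xi)+\varphi_n(\eta)$ whenever $\lambda_n(\xi)\leq n$ and $\lambda_n(\eta)\leq n$;
		\item no continuous $f\colon F\to\R$ satisfies $f\leq\frac13$ on $E_n^0$ and $f\geq\frac23$ on $E_n^1$, where
		      \[
			      E_n^c=\{\xi\in F\mid\text{$\lambda_n(\xi)=0$ and $\varphi_n(\xi)=c$}\}.
		      \]
	\end{enumerate}
\end{proposition}
\begin{proof}
	We first define the functions on $G$. On even elements, both are zero. For an odd $g$ with $\ell=\ell(r(g))$, let
	\[
		\lambda_n(g)=\min\{\ell,|\ell-5n|\},\qquad
		\varphi_n(g)=\begin{cases}0 & \text{if $\ell\leq2n$,} \\ 1 & \text{if $\ell>2n$.}\end{cases}
	\]
	Let $(g,h)$ be tame. If $g+h$ is odd, then so is one of $g$ and $h$, and the two corresponding levels differ by at most $1$. In all cases, therefore,
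	\[
		\lambda_n(g+h)\leq\max\{\lambda_n(g),\lambda_n(h)\}+1.
	\]
	Suppose moreover that $\lambda_n(g)\leq n$ and $\lambda_n(h)\leq n$. If $(g,h,g+h)$ has two odd entries, then one of them is $g$ or $h$, and its level is at most $n$ or at least $4n$. The level of the other is then at most $n+1\leq 2n$, or at least $4n-1>2n$, respectively. So $\varphi_n$ agrees on the two odd entries. In all cases, $\varphi_n(g+h)=\varphi_n(g)+\varphi_n(h)$.

	For $(x,i)\in F$, now put
	\[
		\lambda_n(x,i)=\max_{k\in\Z}\lambda_n(x_k),\qquad\varphi_n(x,i)=\sum_{k\in\Z}\varphi_n(x_k).
	\]
	Then (1) is clear. These values do not depend on $i$ and do not change when $x$ is shifted. Hence (2) and (3) follow from the admissibility of $(\xi,\eta,\xi\eta)$.

	For (4), map $C$ continuously to $F$ by placing $\{p\}\in G$ in coordinate $0$ of sheet~$0$. The vertices of level $0$ land in $E_n^0$, and those of level $5n$ land in $E_n^1$. Now apply Lemma~\ref{Lemma Ladder}.
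\end{proof}

\section{A loop which is not completely regular}\label{Section Main}
Let $L$ be the set of pairs $(c,\xi)$, where $c\in\Z_2$ and $\xi=(\xi_n)_{n\geq1}$ is a sequence in~$F$ with $\xi_n=e$ for almost all $n$. Under the componentwise operation, $L$ is a Steiner loop. We write $\bar e$ for the constant sequence with value $e$.

\subsection{The topology.}
For $0<\eps\leq1$, let $U_n(\eps)$ be the interior in $F$ of the set where $\lambda_n\leq\eps n$. It contains $V$. By Proposition~\ref{Proposition Gauges}, for every $\zeta\in F$:
\begin{gather}
	\text{if $\lambda_n(\zeta)\leq\eps n-1$, then $\zeta V\subseteq U_n(\eps)$;}\label{Eq Interior}\\
	\text{if $\zeta\in U_n(\eps)$, then $\varphi_n$ is constant on $\zeta V$.}\label{Eq Constant}
\end{gather}
Let $t=(c,\xi)\in L$. Take $N$ such that $\xi_n=e$ for all $n>N$, and an open neighbourhood $O$ of $(\xi_1,\dots,\xi_N)$ in $F^N$. We define $B(t;N,\eps,O)$ to be the set of all $(d,\eta)\in L$ such that
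\[
	(\eta_1,\dots,\eta_N)\in O,\qquad\eta_n\in U_n(\eps)\ \text{for all $n>N$},\qquad d=c+\sum_{n>N}\varphi_n(\eta_n).
\]
The sum has finitely many non-zero terms, and $t$ belongs to $B(t;N,\eps,O)$.

\begin{lemma}\label{Lemma Base}
	Let $t'\in B(t;N,\eps,O)$. For all sufficiently large $N'$ there is an $O'$ such that $B(t';N',\eps,O')\subseteq B(t;N,\eps,O)$. Consequently, $L$ has a topology in which the sets $B(t;N,\eps,O)$ form a base of open neighbourhoods of $t$.
\end{lemma}
\begin{proof}
	Write $t'=(c',\xi')$. Take any $N'\geq N$ such that $\xi_n'=e$ for $n>N'$, and put
	\[
		O'=O\times\prod_{N<n\leq N'}\bigl(U_n(\eps)\cap\xi_n'V\bigr).
	\]
	If $(d,\eta)\in B(t';N',\eps,O')$, then $(\eta_1,\dots,\eta_N)\in O$, and $\eta_n\in U_n(\eps)$ for all $n>N$. Furthermore, by~\eqref{Eq Constant},
	\[
		d=c'+\sum_{n>N'}\varphi_n(\eta_n)=c+\sum_{N<n\leq N'}\varphi_n(\xi'_n)+\sum_{n>N'}\varphi_n(\eta_n)=c+\sum_{n>N}\varphi_n(\eta_n).
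	\]
	This proves the inclusion. If $t'$ lies in two sets of the given form, then we find such a set around $t'$ inside both by using a common $N'$, the smaller $\eps$, and the intersection of the two sets $O'$.
\end{proof}

\begin{theorem}\label{Main theorem}
	The Steiner loop $L$ is a Hausdorff topological loop, and every continuous function $f\colon L\to\R$ satisfies $f(0,\bar e)=f(1,\bar e)$. In particular, $L$ is not completely regular.
\end{theorem}
\begin{proof}
	\emph{The multiplication is continuous.} Let $t=(c,\xi)$ and $t'=(c',\xi')$. By Lemma~\ref{Lemma Base}, any neighbourhood of $tt'$ contains a set $B(tt';N,\eps,O)$ where $N\geq4/\eps$ and $\xi_n=\xi_n'=e$ for $n>N$. As $F^N$ is a topological loop, there are open neighbourhoods $P$ of $(\xi_1,\dots,\xi_N)$ and $P'$ of $(\xi_1',\dots,\xi_N')$ with $PP'\subseteq O$. Take
	\[
		(d,\eta)\in B(t;N,\eps/2,P)\qquad\text{and}\qquad(d',\eta')\in B(t';N,\eps/2,P').
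	\]
	For $n>N$, Proposition~\ref{Proposition Gauges}(2) gives $\lambda_n(\eta_n\eta_n')\leq\eps n/2+1\leq\eps n-1$. So $\eta_n\eta_n'\in U_n(\eps)$ by~\eqref{Eq Interior}. Proposition~\ref{Proposition Gauges}(3) gives
	\[
		d+d'=c+c'+\sum_{n>N}\varphi_n(\eta_n\eta_n').
	\]
	Hence $(d,\eta)(d',\eta')\in B(tt';N,\eps,O)$. Both divisions are equal to the multiplication, so $L$ is a topological loop.

	\emph{The space $L$ is Hausdorff.} The projections $L\to F$ are continuous, so two points with different sequences have disjoint neighbourhoods. The points $(0,\xi)$ and $(1,\xi)$ have the disjoint neighbourhoods $B((0,\xi);N,1,F^N)$ and $B((1,\xi);N,1,F^N)$, for large $N$.

	\emph{The two points are not separated.} Otherwise, there is a continuous $f\colon L\to\R$ with $f(0,\bar e)=0$ and $f(1,\bar e)=1$. For $c\in\Z_2$, choose $B_c=B((c,\bar e);N_c,\eps_c,O_c)$ so that $f\leq\frac13$ on $B_0$ and $f\geq\frac23$ on $B_1$. Fix $n>\max\{N_0,N_1\}$. Let $\iota\colon F\to L$ send $\zeta$ to $(0,\eta)$, where $\eta_n=\zeta$ and all other entries of $\eta$ are $e$. This map is continuous, as we see by using neighbourhoods with $N\geq n$. If $\zeta\in E_n^c$ and $\eps_cn\geq1$, then $\zeta\in U_n(\eps_c)$ by~\eqref{Eq Interior}, while $0=c+\varphi_n(\zeta)$; so $\iota(\zeta)\in B_c$. For $n$ large enough, $f\circ\iota$ therefore contradicts Proposition~\ref{Proposition Gauges}(4).
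\end{proof}

\begin{corollary}
	There is a regular Hausdorff rectifiable space which is not completely regular. There is a semi-abelian variety whose Hausdorff topological algebras are not all completely regular.
\end{corollary}
\begin{proof}
	Steiner loops form a semi-abelian variety, so $L$ is regular by~\cite{BC}. It is rectifiable by means of the involution $(x,y)\mapsto(x,xy)$.
\end{proof}

\begin{problem}
Is there a non-trivial Hausdorff topological loop on which every continuous real function is constant?
\end{problem}

\begin{problem}
Algebraic coherence is sufficient for the conclusion of Corollary~\ref{Corollary CR}, but it is not necessary, since a group operation is sufficient too. Characterise the semi-abelian varieties whose topological algebras are all completely regular. Is the variety of Moufang loops one of them?
\end{problem}

\section{The category of topological groups}\label{Section Groups}
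A pair of morphisms with a common codomain is \defn{jointly extremally epimorphic} when every monomorphism through which both factor is invertible. In a pointed algebraically coherent category, and so in a pointed algebraic logos, such a pair of morphisms of points (split epimorphisms with a chosen section) over an object $B$ restricts to such a pair between the kernels~\cite{acc,logoi}. For topological groups, Hausdorff or not, the monomorphisms are the injective continuous homomorphisms.

\begin{theorem}\label{Theorem Top Groups}
	Neither the category of topological groups nor the category of Hausdorff topological groups is algebraically coherent. Hence neither is an algebraic logos.
\end{theorem}
\begin{proof}
	Let $B$ be the group of permutations of $\N$, with the topology of pointwise convergence. Let $X$ be the discrete $\Z_2$-vector space with basis $(x_k)_{k\in\N}$, on which~$B$ acts by permuting the basis. Let $Y$ be the $\Z_2$-vector space with basis $(y_k)_{k\in\N}$, whose basic neighbourhoods of $0$ are the subspaces $Y_m$ spanned by the $y_k$ with $k\geq m$. With the product topologies, $A_1=X\rtimes B$ and $A_2=Y\times B$ are topological groups.

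	The group $A_1$ acts on the set $X$ by affine maps, hence on the group $M=Y^{(X)}$ of finitely supported functions $X\to Y$. Put $A=M\rtimes A_1$. We identify $Y$ with the functions supported at $0$, so that $xyx^{-1}$ is the function with value $y$ supported at~$x$. Then $A_1$ and $A_2$ are subgroups which generate $A$. Let $\tau$ be the finest group topology on $A$ for which their inclusions are continuous.

	The subgroups $Y_m^{(X)}$ of $M$ are invariant under $A_1$, and every element of $M$ has an open stabiliser in $A_1$. Taking these subgroups as basic neighbourhoods in $M$, we thus obtain a Hausdorff group topology on $M\rtimes A_1$ for which the two inclusions and the projection to $B$ are continuous. Since $\tau$ is finer, $(A,\tau)$ is a Hausdorff point over~$B$. By the choice of $\tau$, the inclusions of the points $A_1$ and $A_2$ are jointly extremally epimorphic.

	Their restrictions to the kernels are the inclusions of $X$ and $Y$ into $K=M\rtimes X$. The subgroups $\bigoplus_{x\in X}Y_{m(x)}$, for arbitrary functions $m\colon X\to\N$, form a family which is closed under finite intersections and under conjugation in $K$. So they define a group topology $\tau'$ on $K$, for which the inclusions of $X$ and $Y$ are continuous. Under algebraic coherence, the monomorphism $(K,\tau|_K\join\tau')\to(K,\tau|_K)$ would therefore be invertible, so that $\tau'\subseteq\tau|_K$.

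	Choose $m$ with $m(x_k)=k+1$ for all $k$, and let $O=\bigoplus_xY_{m(x)}$. If $O$ is open for~$\tau|_K$, then there is a $\tau$-neighbourhood $W$ of the unit of $A$ with $WWW^{-1}\cap K\subseteq O$. For some $j$, the set $W$ contains every permutation which fixes $0$, \dots, $j-1$. As $y_k$ converges to $0$, it also contains $x_jy_kx_j^{-1}$ for some $k>j$. Conjugating this element by the transposition of $j$ and $k$, we find $x_ky_kx_k^{-1}\in O$. This means that $y_k\in Y_{k+1}$, which is false.
\end{proof}

\begin{remark}
	The preprint version of~\cite{acc} asserts that Hausdorff algebras over an algebraically coherent semi-abelian theory form an algebraically coherent category. Theorem~\ref{Theorem Top Groups} shows that this fails. Our example has no bearing on the corresponding statement for compact Hausdorff algebras.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arh}
A.~V. Arhangel'skii, \emph{Topological invariants in algebraic environment}, Recent progress in general topology~II, North-Holland, 2002, pp.~1--57.

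\bibitem{BR}
T.~Banakh and A.~Ravsky, \emph{Each regular paratopological group is completely regular}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1373--1382.

\bibitem{BC}
F.~Borceux and M.~M. Clementino, \emph{Topological semi-abelian algebras}, Adv. Math. \textbf{190} (2005), 425--453.

\bibitem{Bourbaki}
N.~Bourbaki, \emph{General topology, Chapters 1--4}, Springer, 1989.

\bibitem{logoi}
D.~Bourn, A.~S. Cigoli, J.~R.~A. Gray, and T.~Van~der Linden, \emph{Algebraic logoi}, arXiv:2112.08829.

\bibitem{BJ}
D.~Bourn and G.~Janelidze, \emph{Characterization of protomodular varieties of universal algebras}, Theory Appl. Categ. \textbf{11} (2003), 143--147.

\bibitem{acc}
A.~S. Cigoli, J.~R.~A. Gray, and T.~Van~der Linden, \emph{Algebraically coherent categories}, Theory Appl. Categ. \textbf{30} (2015), 1864--1905; preprint arXiv:1409.4219.

\bibitem{Evans}
T.~Evans, \emph{On multiplicative systems defined by generators and relations~I}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 637--649.

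\bibitem{ELH}
X.~Garc\'{\i}a-Mart\'{\i}nez, J.~R.~A. Gray, M.~A. Hoefnagel, T.~Van~der Linden, and C.~Vienne, \emph{Observations on the variety of equationally linear Heyting semilattices}, arXiv:2609.24325.

\bibitem{GRS}
P.~M. Gartside, E.~A. Reznichenko, and O.~V. Sipacheva, \emph{Mal'tsev and retral spaces}, Topology Appl. \textbf{80} (1997), 115--129.

\bibitem{Gulko}
A.~S. Gul'ko, \emph{Rectifiable spaces}, Topology Appl. \textbf{68} (1996), 107--112.

\bibitem{Heath}
R.~W. Heath, \emph{Screenability, pointwise paracompactness, and metrization of Moore spaces}, Canad. J. Math. \textbf{16} (1964), 763--770.

\bibitem{HS}
K.~H. Hofmann and K.~Strambach, \emph{Topological and analytic loops}, Quasigroups and loops: theory and applications (O.~Chein, H.~O. Pflugfelder, and J.~D.~H. Smith, eds.), Heldermann, 1990, pp.~205--262.

\bibitem{Jones}
F.~B. Jones, \emph{Hereditarily separable, non-completely regular spaces}, Topology Conference (Blacksburg, 1973), Lecture Notes in Math., vol.~375, Springer, 1974, pp.~149--152.

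\bibitem{Mysior}
A.~Mysior, \emph{A regular space which is not completely regular}, Proc. Amer. Math. Soc. \textbf{81} (1981), 652--653.

\bibitem{Raikov}
D.~A. Ra\u{\i}kov, \emph{On the completion of topological groups}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{10} (1946), 513--528.

\bibitem{Zang}
D.~Zangurashvili, \emph{Right-cancellable protomodular algebras}, Algebra Universalis \textbf{83} (2022).

\end{thebibliography}

\end{document}
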